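\documentclass[aps,pra,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\R}{\bm{r}}
\newcommand{\F}{\bm{F}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\ap}{\alpha_\parallel}
\newcommand{\an}{\alpha_\perp}

\begin{document}

\title{Quantum Friction on Arbitrary Slow Trajectories:\\ A Nonperturbative Law and Its Change of Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom that does not move parallel to a nearby surface reaches no steady state, and the velocity dependence of the quantum friction acting on it has remained disputed. Markovian master equations give a linear force, while time-dependent perturbation theory gives a quadratic one. We determine the near-field force for an arbitrary slow trajectory above a Drude-Lorentz half-space. For a harmonic atom we do so to all orders in the coupling and with a controlled error. At zero temperature the linear term vanishes for every direction, and the quadratic term is the conservative force of an induced mass. Friction first appears at third order. It is given in closed form by the dressed static polarizability and the low-frequency absorption of the surface. In uniform motion at weak coupling, its component along the velocity is proportional to $21\cos^4\theta-\sin^4\theta$, where $\theta$ is the angle to the surface normal. It therefore pushes the atom forward within $65^\circ$ of the normal, and such a critical angle exists at every stable coupling. Fourth-order perturbation theory for a four-level atom yields the same law.
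\end{abstract}

\maketitle

\section{Introduction}

A neutral ground-state atom is drawn towards a nearby surface by the Casimir-Polder force \cite{Casimir}. If the atom moves and the surface absorbs, the force acquires an irreversible part that survives at zero temperature, known as quantum friction \cite{Pendry,Volokitin}. Most of its theory concerns uniform motion parallel to the surface. In that geometry, Markovian master equations give a force linear in the velocity $v$ \cite{Scheel}, whereas fluctuation-dissipation relations and fourth-order perturbation theory give a cubic one \cite{Intravaia2014,Intravaia2015}. The linear term has been traced to the quantum regression hypothesis \cite{Intravaia2016}. For a harmonic atom the steady state can be found exactly. This has provided the cubic coefficient \cite{LTE,Rolling}, its thermal extension \cite{Viscosity}, and nonequilibrium corrections to the attraction \cite{Reiche}.

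No steady state exists once the height of the atom changes. Klatt, Far\'ias, Dalvit and Buhmann \cite{Klatt2017} treated straight motion at an arbitrary angle with two approximate methods. At second order in the dipole moment both gave a force proportional to $v^2$, which was identified as friction. At fourth order the Markovian force was linear in $v$ and the perturbative one quadratic, and the conflict was left open. A later heuristic interpolation between time regimes led to the conclusion that friction is linear whenever the motion is not parallel \cite{Klatt2021}.

The closest treatment of general trajectories is that of Pereira \textit{et al.} \cite{Pereira}, who considered two atoms with intrinsic damping at lowest order in their interaction. They showed that even orders in the velocity do no net work in a scattering process. They also found that the leading odd term at zero temperature is of third order and can do positive work locally. Their friction requires internal losses. An atom whose damping comes from the surface itself has none at that order, and at the next order it cannot be treated as being in local equilibrium \cite{LTE,Rolling}.

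In this work we solve the atom-surface problem for an arbitrary slow trajectory, without a Markov approximation, a steady state or local equilibrium. The main result is the friction law~\eqref{main}. For a harmonic atom it holds at every coupling for which the static system is stable. Together with Eq.~\eqref{F2} it determines the zero-temperature force through third order, including the terms with acceleration and jerk. It rules out a linear force in non-parallel motion and shows that the quadratic force of Ref.~\cite{Klatt2017} is conservative. The actual friction has the angular dependence~\eqref{angular}.

Our method is to compare the force on a trajectory with the force on the same path traversed backwards, as in Dirac's definition of radiation reaction \cite{Dirac}. We show that the difference is exactly a commutator, to which only frequencies of the order of $v/z$ or of the temperature contribute. The resulting law is an operator version of the force on a moving mirror in one dimension \cite{Fulling,Jaekel}. Scattering formulas for adiabatic forces are also known for electronic environments, at first order in the velocity \cite{Bode}.

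Section~II specifies the model. Section~III treats the harmonic atom nonperturbatively, and Section~IV treats the four-level atom of Ref.~\cite{Klatt2017} in perturbation theory. We conclude in Section~V.

\section{Setup}

As in Ref.~\cite{Klatt2017}, the atom moves in vacuum within the non-retarded zone of a local medium filling $z<0$. We take the permittivity $\e(\w)=1+\w_p^2/(\w_L^2-\w^2-i\gamma\w)$ with $\gamma>0$. The reflection coefficient is then
\begin{equation}
r_p(\w)=\frac{\e-1}{\e+1}=\frac{r_0\w_S^2}{\w_S^2-\w^2-i\gamma\w},\qquad
\IM r_p(\w)=\eta\w+O(\w^3),
\end{equation}
with $\w_S^2=\w_L^2+\w_p^2/2$, $r_0=\w_p^2/2\w_S^2$ and $\eta=r_0\gamma/\w_S^2$. For a Drude metal ($\w_L=0$) of resistivity $\varrho$, one has $\eta=2\e_0\varrho$.

The surface modes form the real Hilbert space $\mathcal H$ of square-integrable functions of the in-plane wave vector with $u(-\bm k)=u(\bm k)^*$. A dipole $\bm d$ at $\R=(\R_\parallel,z)$ couples to them through the map $L(\R):\mathbb R^3\to\mathcal H$,
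\begin{equation}
[L(\R)\bm d](\bm k)=\frac{\bm d\cdot\nabla\,e^{-i\bm k\cdot\R_\parallel-kz}}{\sqrt{8\pi^2\e_0k}} .
\end{equation}
The scattering Green's tensor, multiplied by $\mu_0\w^2$, equals $r_p(\w)\Lambda(\R,\R')$, where
\begin{equation}\label{Lambda}
\Lambda(\R,\R')=L(\R)^\tp L(\R')=\frac{1}{4\pi\e_0}\nabla\otimes\nabla'\frac{1}{\sqrt{\ell^2+Z^2}},
\qquad \ell=|\R_\parallel-\R'_\parallel|,\quad Z=z+z'.
\end{equation}
In particular, $\Lambda(\R,\R)=\mathrm{diag}(1,1,2)/(32\pi\e_0z^3)$. We call its diagonal entries $\lambda_j$.

The electric field is $\hat{\bm E}(\R)=L(\R)^\tp\hat Q$, with $\hat Q$ an $\mathcal H$-valued operator. In the absence of the atom,
\begin{equation}\label{Q0}
\hat Q(t)=\sqrt\hbar\int_0^\infty d\w\,h(\w)\left[\hat a(\w)e^{-i\w t}+\hat a^\dag(\w)e^{i\w t}\right],
\qquad h(\w)^2=\frac{\IM r_p(\w)}{\pi},
\end{equation}
where $\hat a$ and $\hat a^\dag$ are the bosonic plasmon operators of Refs.~\cite{Barton,Klatt2017}. The interaction is $-\hat{\bm d}\cdot\hat{\bm E}(\R)$, and the force is $\F=\langle\nabla(\hat{\bm d}\cdot\hat{\bm E})\rangle$.

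The atom is isotropic and has no intrinsic loss. Its transition frequency is $\w_0$, its dipole matrix element per axis is $d$, and its bare static polarizability is $\alpha_0=2d^2/\hbar\w_0$. For a harmonic atom the surface dresses the latter to
\begin{equation}\label{alpha}
\tilde\alpha(z)=\mathrm{diag}(\ap,\ap,\an),\qquad
\ap=\frac{\alpha_0}{1-g},\quad \an=\frac{\alpha_0}{1-2g},\quad
g=\frac{\alpha_0r_0}{32\pi\e_0z^3}.
\end{equation}
The static system is stable if and only if $g<1/2$.

The trajectory is prescribed as $\R(t)=\bm q(\nu t)$. Here $\bm q(s)$ is any smooth path with bounded derivatives of all orders, whose height stays in an interval $[z_1,z_2]$ with $g(z_1)<1/2$. The rate $\nu$, of order $v/z$, is the small parameter. The medium has a temperature $T$ below some fixed value. The constants $C$ and those implied by $O(\cdot)$ may depend on the atom, the medium, $z_1$, $z_2$ and the bounds on $\bm q$, but not on $t$, $\nu$ or $T$.

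Let $\F^{\rm rev}(t)$ be the force at time $-t$ on the reversed trajectory $t\mapsto\R(-t)$. It acts at the same point as $\F(t)$. We define the friction force as the part that is odd under this reversal,
\begin{equation}
\F_{\rm fr}(t)=\tfrac12\left[\F(t)-\F^{\rm rev}(t)\right].
\end{equation}
Any force linear or cubic in the velocity belongs to $\F_{\rm fr}$. In derivations we set $\hbar=k_B=1$.

\section{Nonperturbative Approach}

In this Section the atom is a three-dimensional harmonic oscillator. We collect the rescaled dipole and field into $X=(\hat{\bm d}/\w_0\sqrt{\alpha_0},\,\hat Q/\w_S\sqrt{r_0})$. Eliminating the reservoir responsible for $\gamma$ gives the exact quantum Langevin equation \cite{Ford}
\begin{equation}\label{langevin}
\ddot X+\Gamma\dot X+W(\R(t))X=\xi,\qquad
W=\begin{pmatrix}\w_0^2&-\beta L^\tp\\-\beta L&\w_S^2\end{pmatrix},\quad
\Gamma=\begin{pmatrix}0&0\\0&\gamma\end{pmatrix},
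\end{equation}
with $\beta=\w_0\w_S\sqrt{\alpha_0r_0}$. The matrix $W$ is positive definite for $g<1/2$. The Gaussian noise $\xi$ has the symmetrized spectrum $\Gamma n(\w)$, where $n(\w)=\w\coth(\w/2T)$. For $\beta=0$ this reproduces the correlations of the field~\eqref{Q0}.

Let $N$ be the convolution operator with spectrum $\Gamma n(\w)$, and let $\G$ be the retarded Green's function of Eq.~\eqref{langevin}. The symmetrized covariance of $X$ and the force are
\begin{equation}\label{force}
\mathcal C=\G N\G^\dag,\qquad \F(t)=-\tfrac12\Tr\left[\nabla W\,\mathcal C(t,t)\right].
\end{equation}
Each component of $\nabla W$ has rank at most six. Estimates in operator norm therefore suffice for the trace.

\subsection{Internal Atomic Dynamics}

We first show that the system has an exponentially short memory. Freeze the position. The $j$th dipole axis and its image under $L$ span a plane invariant under $W$ and $\Gamma$. On the complement of these three planes, the modes are free damped oscillators. In the $j$th plane, solutions $e^{pt}$ obey
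\begin{equation}
(p^2+\w_0^2)(p^2+\gamma p+\w_S^2)=\beta^2\lambda_j .
\end{equation}
Since $W>0$ and the energy cannot grow, no root has $\RE p>0$. A root $p=i\w$ would require $\w=0$ or $\w^2=\w_0^2$. The first is excluded by $g<1/2$ and the second by $\lambda_j>0$. Hence the generator $A(\R)$ of the frozen motion of $(X,\dot X)$ is exponentially stable, uniformly on the compact interval $[z_1,z_2]$.

The usual argument for slowly varying systems \cite{Desoer} now applies. The operator $\Sigma(\R)=\int_0^\infty dt\,e^{tA^\tp}e^{tA}$ is bounded above and below, has a bounded gradient, and satisfies $A^\tp\Sigma+\Sigma A=-1$. Any homogeneous solution $u=(X,\dot X)$ along the trajectory then obeys $d(u^\tp\Sigma u)/dt\le-(1-C\nu)|u|^2$. For sufficiently small $\nu$ there is thus a memory time $t_m$, independent of $\nu$, such that
\begin{equation}\label{memory}
\|\G(t,t')\|+\|\partial_t\G(t,t')\|+\|\partial_{t'}\G(t,t')\|\le Ce^{-(t-t')/t_m},\qquad t>t'.
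\end{equation}

This bound needs only a small speed, so it also covers the sudden boost used in Refs.~\cite{Barton,Klatt2017}. Suppose two trajectories coincide during the last interval $\Delta t$. Their kernels $\G(t,\cdot)$ then differ by $O(e^{-\Delta t/t_m})$ in the Sobolev space $H^1$. Because $n(\w)\le|\w|+2T$, the forces differ by the same order. The results below therefore apply to finite straight segments, and to boosts from equilibrium once this transient has decayed.

Next we expand in $\nu$. Write the response to $e^{-i\w t}$ as $e^{-i\w t}Y(\w,s)$, with $s=\nu t$. Then
\begin{equation}\label{Y}
\left[W(s)+(\nu\partial_s-i\w)^2+\Gamma(\nu\partial_s-i\w)\right]Y=1,\qquad
\mathcal C(t,t)=\int\frac{d\w}{2\pi}\,n(\w)\,Y\Gamma Y^\dag .
\end{equation}
Equation~\eqref{memory} implies the following \emph{source bound}. If the right-hand side $1$ is replaced by any source, the norm of the bounded solution is at most $C$ times the norm of the source. This holds both in the supremum norm and in $L^1(ds)$, uniformly in $\w$ and $\nu$. By induction it extends to $s$-derivatives, since the $k$th derivative obeys the same equation with lower derivatives added to the source.

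Let $G(\w,s)=[W(s)-\w^2-i\w\Gamma]^{-1}$ be the frozen response, and define
\begin{equation}
Y_0=G,\qquad Y_j=-G\left[(\Gamma-2i\w)\partial_sY_{j-1}+\partial_s^2Y_{j-2}\right],\qquad Y_{-1}=0.
\end{equation}
Put $\langle\w\rangle=1+|\w|/\w_0$. Then $G=O(\langle\w\rangle^{-2})$, while $\partial_sG$ and all $Y_{j\ge1}$ are $O(\langle\w\rangle^{-4})$ together with their $s$-derivatives. The remainder $Y-\sum_{j\le m}\nu^jY_j$ solves Eq.~\eqref{Y} with a source $O(\nu^{m+1}\langle\w\rangle^{-3})$, and is therefore of that size. The frequency integral in Eq.~\eqref{Y} converges, so for every $m$
\begin{equation}\label{expansion}
\F(t)=\F_0+\F_1+\dots+\F_m+O(\nu^{m+1}).
\end{equation}
Here $\F_j$ is a polynomial in $\dot\R(t),\ddot\R(t),\dots$ with position-dependent coefficients, and each of its terms contains exactly $j$ time derivatives. Reversal multiplies $\F_j$ by $(-1)^j$, so $\F_{\rm fr}$ consists of the odd orders. The expansion may be differentiated with respect to the path, because the variation of the remainder obeys the same equation with a source of the same size.

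We also need the low-frequency form of $Y$. Let $K=W^{-1}$. The difference $Y-K$ has the source $-[(\nu\partial_s-i\w)^2+\Gamma(\nu\partial_s-i\w)]K$. The source bound thus gives
\begin{equation}\label{Ybounds}
\|\partial_s^kY\|\le C_k\langle\w\rangle^{-2},\qquad Y=K+O(\nu+|\w|).
\end{equation}

\subsection{Friction Force}

Time reflection changes the sign of $\Gamma$ in Eq.~\eqref{langevin} and leaves $N$ unchanged. The covariance belonging to $\F^{\rm rev}$ is therefore $\G^\dag N\G$. With $J=2\Gamma\partial_t$, the resolvent identity reads $\G^\dag-\G=\G^\dag J\G=\G J\G^\dag$. Insert $\G=\G^\dag-\G^\dag J\G$ into $\G N\G^\dag$, and $\G=\G^\dag-\G J\G^\dag$ into $\G^\dag N\G$. This gives the exact relation
\begin{equation}\label{identity}
\mathcal C_{\rm fr}\equiv\tfrac12\left(\G N\G^\dag-\G^\dag N\G\right)
=\tfrac12\,\G^\dag\left(N\G J-J\G N\right)\G^\dag .
\end{equation}
Its equal-time kernel is well defined. Indeed, $\G(t,\cdot)$ and $\G(\cdot,t)$ lie in $H^1$, the operators $N$ and $J$ map $H^1$ to $L^2$, and $\G$ maps $L^2$ to $H^1$.

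In the frequency domain, $\G$ has the kernel $\hat\G(\w,\w')=\int dt\,e^{i\Omega t}Y(\w',\nu t)$, with $\Omega=\w-\w'$. The bracket in Eq.~\eqref{identity} has the kernel $2i\kappa\,\Gamma\hat\G\Gamma$, where
\begin{equation}\label{kappa}
\kappa(\w,\w')=\w n(\w')-\w'n(\w)=\frac{\w\w'\sinh(\Omega/2T)}{\sinh(\w/2T)\sinh(\w'/2T)}.
\end{equation}
At $T=0$, $\kappa$ equals $2|\w\w'|\,\mathrm{sgn}\,\Omega$ for $\w\w'<0$ and vanishes otherwise. Resonant frequencies of the atom or the surface thus contribute only if $\Omega$ is large.

At fixed $\Omega$, the function $\kappa$ has the sign of $\Omega$ and satisfies
\begin{equation}\label{moments}
\int d\w'\,\kappa=\tfrac13\Omega\left(\Omega^2+4\pi^2T^2\right),\qquad
\int d\w'\,|\w'\kappa|\le C|\Omega|\,(|\Omega|+T)^3 .
\end{equation}
The first is the standard thermal integral that also governs a moving mirror \cite{Jaekel}. The second follows from the bound
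\begin{equation}
|\kappa|\le C(|\w|+T)(|\w'|+T)\min\left(1,|\Omega|/T\right)e^{-(|\w|+|\w'|-|\Omega|)/2T},
\end{equation}
which is read off from Eq.~\eqref{kappa}.

Now fix the time $t$ and put $s_0=\nu t$. By Eq.~\eqref{expansion}, changing the path away from $s_0$ changes the force only by $O(\nu^4)$. We may therefore replace $\bm q(s)$ by $\bm q(s_0+(s-s_0)\chi(s-s_0))$, where $\chi$ is a smooth cutoff equal to one near the origin. Then $W$ equals a constant $W_\infty$ outside a bounded interval of $s$. We label the corresponding frozen quantities by the same subscript.

The function $Y-G_\infty$ solves Eq.~\eqref{Y} with the compactly supported source $-(W-W_\infty)G_\infty$. Its static counterpart $\Delta=K-K_\infty$ obeys $W\Delta=-(W-W_\infty)K_\infty$. Hence $Y-G_\infty-\Delta$ has the source
\begin{equation}
-(W-W_\infty)(G_\infty-K_\infty)-\left[(\nu\partial_s-i\w)^2+\Gamma(\nu\partial_s-i\w)\right]\Delta .
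\end{equation}
For $|\w|\le\w_0$, this source and all its $s$-derivatives are $O(\nu+|\w|)$ in $L^1(ds)$, and so is the solution. For larger $|\w|$ the same estimate holds because $Y-G_\infty$ and $\Delta$ are separately bounded in these norms. Fourier transformation gives
\begin{equation}\label{Ghat}
\hat\G(\w,\w')=2\pi\delta(\Omega)G_\infty(\w)+\hat\Delta(\Omega)
+O\!\left(\frac{\nu+|\w'|}{\nu}\,w(\Omega/\nu)\right).
\end{equation}
Here $\hat\Delta(\Omega)=\int dt\,e^{i\Omega t}\Delta(\nu t)=O(w(\Omega/\nu)/\nu)$, and $w(x)$ stands for $(1+|x|)^{-m}$ with $m$ arbitrarily large.

The $\delta$ term drops out because $\kappa(\w,\w)=0$. Consider the two outer factors $\G^\dag$ in Eq.~\eqref{identity}. Their Fourier transforms are given by $Y$ for the reversed and the original path, respectively. By Eq.~\eqref{Ybounds} they equal $e^{-i\w t}[K+O(\nu+|\w|)]$ and $e^{i\w't}[K+O(\nu+|\w'|)]$, and both are bounded. Consequently
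\begin{equation}
\mathcal C_{\rm fr}(t,t)=i\int\frac{d\w\,d\w'}{(2\pi)^2}\,e^{-i\Omega t}\,\kappa\,K\Gamma\hat\Delta(\Omega)\Gamma K+\mathcal E,
\end{equation}
where Eq.~\eqref{moments} bounds the error by
\begin{equation}
\|\mathcal E\|\le\frac C\nu\int d\Omega\,w(\Omega/\nu)\int d\w'\,|\kappa|\,(\nu+|\Omega|+|\w'|)
=O\!\left(\nu(\nu+T)^3\right).
\end{equation}
Performing the $\w'$ integral in the leading term yields
\begin{equation}
\mathcal C_{\rm fr}(t,t)=\frac1{6\pi}K\Gamma\left(\dddot K-4\pi^2T^2\dot K\right)\Gamma K+\mathcal E .
\end{equation}

We insert this into Eq.~\eqref{force} and use $\nabla K=-K(\nabla W)K$. Because of the factors $\Gamma$, only the surface block of $K$ enters. Multiplied by $\gamma$, that block is
\begin{equation}\label{tau}
\frac{\gamma}{\w_S^2}\left(1-\alpha_0r_0LL^\tp\right)^{-1}=\frac{\gamma}{\w_S^2}+\tau(\R),
\qquad \tau(\R)\equiv\eta\,L(\R)\,\tilde\alpha(z)\,L(\R)^\tp .
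\end{equation}
The operator $\tau$ has rank three and the dimension of time. Restoring units, we arrive at
\begin{equation}\label{main}
\boxed{\;\F_{\rm fr}(t)=\frac{\hbar}{12\pi}\Tr\left[\nabla\tau\left(\frac{d^3\tau}{dt^3}-\w_{\rm th}^2\frac{d\tau}{dt}\right)\right]
+O\!\left(\nu(\nu+\w_{\rm th})^3\right),\;}
\end{equation}
with $\w_{\rm th}=2\pi k_BT/\hbar$. This holds for every admissible trajectory and every stable coupling. At $T=0$ it shows that $\F_1$ vanishes identically and gives $\F_3$ exactly. The error is then $O(\nu^5)$, since only odd orders occur. The structure of Eq.~\eqref{main} is that found for two lossy atoms in Ref.~\cite{Pereira}, with the dressed operator $\tau$ in place of their bare dipole-dipole tensor.

At zero temperature, the power delivered to the atom by $\F_3$ is
\begin{equation}\label{power}
\dot\R\cdot\F_3=-P+\frac{d}{dt}\,\frac{\hbar}{12\pi}\Tr(\dot\tau\ddot\tau),\qquad
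P=\frac{\hbar}{12\pi}\Tr\left(\ddot\tau^2\right)\ge0 .
\end{equation}
The total derivative is the analog of the Schott term in the radiation reaction on a charge. It cancels over a cycle of any periodic motion, so $\F_3$ never does positive net work there.

\subsection{Casimir-Polder Force and Induced Mass}

We now find the even orders at $T=0$. For an atom at rest, $\w G\Gamma G^\dag=\IM G$. Rotating the integral in Eq.~\eqref{Y} to imaginary frequencies gives the familiar result
\begin{equation}
\F_0=-\nabla U,\qquad
U=\frac{\hbar}{2\pi}\int_0^\infty d\zeta\sum_j\ln\left[1-\frac{\alpha_0\w_0^2}{\w_0^2+\zeta^2}\,r_p(i\zeta)\lambda_j\right].
\end{equation}
By Eq.~\eqref{expansion}, the second order has the form $F_{2,a}=-M_{ab}\ddot r_b-B_{abc}\dot r_b\dot r_c$, with $B_{abc}=B_{acb}$. We show that it derives from a Lagrangian.

Take two smooth displacements $\delta_1\bm q$ and $\delta_2\bm q$ of compact support in $s$. Let $W_j=\delta_j\R\cdot\nabla W$ and $I_{12}=\int dt\,\delta_1\R\cdot\delta_2\F$. The covariance changes by $\delta_2\mathcal C=-\G W_2\mathcal C-\mathcal CW_2\G^\dag$. The term with second derivatives of $W$ is symmetric in the two displacements. With traces now including the time integration, we obtain
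\begin{equation}
I_{12}-I_{21}=\Tr\left[W_1(\G-\G^\dag)W_2\,\mathcal C\right]
=-\Tr\left[V_1JV_2N\right]
=\tfrac12\Tr\left[V_1(NV_2J-JV_2N)\right],
\end{equation}
where $V_j=\G^\dag W_j\G$. The last step uses that $V_j$ and $N$ are symmetric while $J$ is antisymmetric. The factor $\kappa$ thus appears again.

The kernel of $V_j$ is $\int dt\,e^{i\Omega t}Y(\w)^\dag W_jY(\w')$. By Eq.~\eqref{Ybounds} and the finite rank of $W_j$, its Hilbert-Schmidt norm is $O(w(\Omega/\nu)\langle\w\rangle^{-2}\langle\w'\rangle^{-2}/\nu)$. Equation~\eqref{moments} then gives $I_{12}-I_{21}=O(\nu^2)$. On the other hand, $\F_0$ is a gradient, $\F_1=0$, and the contribution of $\F_2$ to $I_{12}$ is exactly proportional to $\nu$. That contribution must therefore be symmetric.

In other words, the linearization of $\F_2$ is a formally self-adjoint differential operator. Comparing its second- and first-derivative terms with those of its adjoint gives $M_{ab}=M_{ba}$ and $B_{abc}+B_{bac}=\partial_cM_{ab}$. The unique solution is $B_{abc}=\frac12(\partial_bM_{ac}+\partial_cM_{ab}-\partial_aM_{bc})$, that is,
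\begin{equation}\label{F2}
\F_2=-\frac{d}{dt}(M\dot\R)+\tfrac12\nabla(\dot\R\cdot M\dot\R),\qquad
\dot\R\cdot\F_2=-\frac{d}{dt}\left(\tfrac12\dot\R\cdot M\dot\R\right).
\end{equation}

The tensor $M$ follows from a small oscillation at frequency $\Omega$ about a fixed point. In the static ground state, $\langle X(t)X(0)^\tp\rangle=\pi^{-1}\int_0^\infty d\w\,\IM G(\w)e^{-i\w t}$. By Wick's theorem, the connected force correlation is $\int_0^\infty du\,\mathcal S_{ab}(u)e^{-iut}$, with
\begin{equation}
\mathcal S_{ab}(u)=\frac1{2\pi^2}\int_0^ud\w\,\Tr\left[\partial_aW\IM G(\w)\,\partial_bW\IM G(u-\w)\right]=O(u^3).
\end{equation}
Up to a constant, Kubo's formula gives the susceptibility $\int_0^\infty du\,2u\,\mathcal S_{ab}(u)/[u^2-(\Omega+i0)^2]$. Its $\Omega^2$ coefficient is
\begin{equation}
M_{ab}=\frac{\hbar}{\pi^2}\int_0^\infty\!d\w\int_0^\infty\!d\w'\,
\frac{\Tr\left[\partial_aW\IM G(\w)\,\partial_bW\IM G(\w')\right]}{(\w+\w')^3}.
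\end{equation}
This is the cranking mass \cite{Inglis} of the coupled system. It is non-negative, and by symmetry $M=\mathrm{diag}(m_\parallel,m_\parallel,m_\perp)$.

At lowest order in $d$, the atomic block of $\IM G$ is $\pi\delta(\w-\w_0)/2\w_0$ and the surface block is $\IM r_p/r_0\w_S^2$. Equation~\eqref{Lambda} gives $\Tr(\partial_zL^\tp\partial_zL)=2\Tr(\partial_xL^\tp\partial_xL)=3/8\pi\e_0z^5$. Hence
\begin{equation}
m_\perp=2m_\parallel=\frac{3d^2}{4\pi^2\e_0z^5}\int_0^\infty d\w\,\frac{\IM r_p(\w)}{(\w+\w_0)^3}.
\end{equation}
For the constant velocity $\bm v=v(\sin\theta,0,\cos\theta)$, Eq.~\eqref{F2} then yields
\begin{equation}
\frac{\bm v}{v}\cdot\F_2=\frac{15d^2v^2\cos\theta\,(1+\cos^2\theta)}{16\pi^2\e_0z^6}
\int_0^\infty d\w\,\frac{\IM r_p(\w)}{(\w+\w_0)^3}.
\end{equation}
This is precisely the second-order friction force of Ref.~\cite{Klatt2017}, including its prefactor. It dissipates nothing. The energy taken from an approaching atom is stored in $\frac12\bm v\cdot M\bm v$ and is returned when the atom recedes.

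\subsection{Friction Force in Uniform Motion}

To evaluate Eq.~\eqref{main} we need only the scalar function
\begin{equation}
\Tr[\tau(\R)\tau(\R')]=\eta^2\Tr\left[\tilde\alpha(z)\Lambda(\R,\R')\tilde\alpha(z')\Lambda(\R',\R)\right]
\equiv\frac{\eta^2}{(4\pi\e_0)^2}\,\phi(\R,\R').
\end{equation}
The gradient acts on $\R$ and the time derivatives act on $\R'$, after which the two points are set equal. Let primes on polarizabilities indicate the height $z'$. Equation~\eqref{Lambda} gives
\begin{equation}
\phi=\frac{\ap\ap'\left[(Z^2-2\ell^2)^2+(Z^2+\ell^2)^2\right]+9(\ap\an'+\an\ap')\ell^2Z^2+\an\an'(2Z^2-\ell^2)^2}{(Z^2+\ell^2)^5}.
\end{equation}
This makes the friction explicit for any trajectory. Expanding $\phi=\phi_0+\phi_1\ell^2+\phi_2\ell^4+\dots$, we find
\begin{align}
\phi_0&=\left[2\ap\ap'+4\an\an'\right]/Z^6,\nonumber\\
\phi_1&=\left[-12\ap\ap'+9(\ap\an'+\an\ap')-24\an\an'\right]/Z^8,\\
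\phi_2&=\left[45\ap\ap'-45(\ap\an'+\an\ap')+81\an\an'\right]/Z^{10}.\nonumber
\end{align}
In uniform motion, $d/dt$ acts as $v(\sin\theta\,\partial_{x'}+\cos\theta\,\partial_{z'})$. With $c_0=\hbar\eta^2/192\pi^3\e_0^2$ and $z'=z$, the zero-temperature force is
\begin{align}
F_{3,x}&=-c_0v^3\left[24\phi_2\sin^3\theta+6\,\partial_{z'}^2\phi_1\sin\theta\cos^2\theta\right],\nonumber\\
F_{3,z}&=c_0v^3\left[\partial_z\partial_{z'}^3\phi_0\cos^3\theta+6\,\partial_z\partial_{z'}\phi_1\sin^2\theta\cos\theta\right].\label{Fxz}
\end{align}

The component along $\bm v$ therefore has the form $c_0v^3(a\cos^4\theta+b\sin^2\theta\cos^2\theta-c\sin^4\theta)$. The last coefficient is
\begin{equation}
c=24\phi_2=216\left[5(\ap-\an)^2+4\an^2\right]/(2z)^{10}>0 .
\end{equation}
The first, $a=\partial_z\partial_{z'}^3\phi_0$, is positive as well. Indeed, $\ap$ and $\an$ are power series in $z^{-3}$ with positive coefficients, so each of the four derivatives contributes a minus sign to every term. The equation $a+bu-cu^2=0$ for $u=\tan^2\theta$ thus has exactly one positive root. At every stable coupling there is a unique critical angle $\theta_c\in(0,\pi/2)$. The force $\F_3$ opposes the motion for $\theta_c<\theta<\pi-\theta_c$, and pushes the atom forward closer to the normal.

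For $g\ll1$ we have $\phi=6\alpha_0^2/(Z^2+\ell^2)^3$. Up to relative corrections of order $g$, Eq.~\eqref{Fxz} becomes
\begin{equation}
\F_3=F_*\left(9\sin\theta\cos^2\theta-\sin^3\theta,\;0,\;21\cos^3\theta-9\sin^2\theta\cos\theta\right),\qquad
F_*=\frac{9\hbar\eta^2\alpha_0^2v^3}{2\pi^3\e_0^2(2z)^{10}} .
\end{equation}
Its projection on the direction of motion is
\begin{equation}\label{angular}
\frac{\bm v}{v}\cdot\F_3=F_*\left(21\cos^4\theta-\sin^4\theta\right),\qquad
\theta_c=\arctan\left(21^{1/4}\right)\approx65^\circ .
\end{equation}
For parallel motion above a Drude metal this gives $-18\hbar\alpha_0^2\varrho^2v^3/\pi^3(2z)^{10}$. That is the sum of the translational and rotational steady-state forces of Ref.~\cite{Rolling}, which provides an independent check.

The forward push does not mean that energy is drawn from the vacuum. The loss rate in Eq.~\eqref{power} is
\begin{equation}
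P=vF_*\left(21\cos^4\theta+6\sin^2\theta\cos^2\theta+\sin^4\theta\right),
\end{equation}
which is positive at every angle. The Schott term supplies $vF_*(42\cos^4\theta+6\sin^2\theta\cos^2\theta)$, and it vanishes only in parallel motion.

Finally, at weak coupling the thermal part of Eq.~\eqref{main} is
\begin{equation}
\F_{\rm th}=-\frac{36c_0\alpha_0^2\w_{\rm th}^2v}{(2z)^8}\,(\sin\theta,\,0,\,7\cos\theta).
\end{equation}
Its lateral component is the $T^2$ drag known from parallel motion \cite{Viscosity}, and a similar anisotropy of thermal drag is reviewed in Ref.~\cite{Dedkov}. In normal motion the two parts of Eq.~\eqref{main} compete. The forward push prevails for $v>(\sqrt2\pi/3)\,zk_BT/\hbar$.

\section{Time-Dependent Perturbation Theory}

We now show that the law does not depend on the harmonic model at the order where the two methods of Ref.~\cite{Klatt2017} disagree. We use the atom of that reference, at $T=0$. It has a ground state $|g\rangle$ and three degenerate excited states $|j\rangle$, and its only nonzero dipole matrix elements are $\langle g|\hat d_i|j\rangle=\langle j|\hat d_i|g\rangle=d\,\delta_{ij}$.

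The system starts in the bare ground state $|0\rangle$. To avoid switching transients, we multiply $L$ by a smooth, compactly supported function of $\nu t$ that equals one near the time of observation. We call the product $L(t)$. The switching is reversed together with the path.

In the interaction picture, let $\hat V(t)=-\hat{\bm d}(t)\cdot L(t)^\tp\hat Q(t)$, with propagator $\hat U$ and $\hat S=\hat U(\infty,-\infty)$. For one Cartesian component of the force, with derivative $\partial$, define
\begin{equation}
\hat F(t)=\hat{\bm d}(t)\cdot\partial L(t)^\tp\hat Q(t),\qquad
\hat R=\hat U(\infty,t)\,\hat F(t)\,\hat U(t,-\infty).
\end{equation}
Then $F=\langle0|\hat S^\dag\hat R|0\rangle$. Complex conjugation leaves $|0\rangle$, $\hat{\bm d}$, $\hat Q$ and the free Hamiltonian $\hat H_0$ invariant. It maps the propagator of the reversed problem up to time $-t$ onto $\hat U(\infty,t)^\dag$. Hence $F^{\rm rev}=\langle0|\hat R\hat S^\dag|0\rangle$, and
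\begin{equation}\label{inout}
2F_{\rm fr}=\langle0|\hat S^\dag\hat P\hat R|0\rangle-\langle0|\hat R\hat P\hat S^\dag|0\rangle,
\qquad\hat P=1-|0\rangle\langle0| .
\end{equation}
The projector can be inserted because the vacuum term cancels between the two orderings. Only real excitations thus contribute. Below, a superscript $(j)$ denotes the order in $d$.

\subsection{Internal Atomic Dynamics}

Slow motion does not excite the atom. To see this, label the Dyson integral for $\hat S^{(j)}|0\rangle$ by the latest time $t'$ and the $j-1$ time differences $u$. It takes the form $\int du\int dt'\,e^{i\hat H_0t'}\Psi(\nu t',u)$. The vector $\Psi$ contains at most $j$ plasmons. Since $\int d\w\,h^2<\infty$, it is bounded together with all derivatives in its first argument. It vanishes unless $t'$ and $u$ are $O(1/\nu)$.

On states with an excited atom we have $\hat H_0\ge\w_0$. After $m$ integrations by parts in $t'$, that component has norm $O(\nu^{m-j})$. It is therefore $O(\nu^\infty)$, meaning smaller than any power of $\nu$. The same argument applies to $\hat S^{(j)\dag}|0\rangle$. By contrast, the norms of $\hat R^{(k)}|0\rangle$ and $\hat R^{(k)\dag}|0\rangle$ are at most $O(\nu^{1-k})$.

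For odd $j$ the atom in $\hat S^{(j)}|0\rangle$ is necessarily excited. Moreover, $\hat R$ is at least of first order, and odd total orders vanish by parity. It follows from Eq.~\eqref{inout} that $F_{\rm fr}^{(2)}=O(\nu^\infty)$. Up to $O(\nu^\infty)$, the force $F_{\rm fr}^{(4)}$ comes only from $\hat S^{(2)}$ and $\hat R^{(2)}$, through states with a ground-state atom and two plasmons.

\subsection{Friction Force: 4th Order, via Two Plasmons}

We write such a state as $\int d\w\,d\w'\,h(\w)h(\w')\,\hat a^\dag(\w)\cdot\sigma(\w,\w')\,\hat a^\dag(\w')|0\rangle$, and now put $\Omega=\w+\w'$. For $\hat S^{(2)}|0\rangle$ the amplitude is
\begin{equation}
\sigma=-d^2\int dt'\,e^{i\Omega t'}L(t')\int_0^\infty du\,e^{-i(\w_0+\w')u}L(t'-u)^\tp .
\end{equation}
Two integrations by parts in $u$ show that the inner integral is $L(t')^\tp/i\w_0+O(\nu+\w')$. The same estimate holds for its derivatives with respect to $\nu t'$. With $\Pi=LL^\tp$ and $\hat\Pi(\Omega)=\int dt'\,e^{i\Omega t'}\Pi(t')$, we obtain
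\begin{equation}\label{sigma}
\sigma=\frac{i\alpha_0}{2}\hat\Pi(\Omega)+O\!\left(\frac{\nu+\Omega}{\nu}\,w(\Omega/\nu)\right)
\end{equation}
in Hilbert-Schmidt norm. Unitarity gives $\hat S^{(2)\dag}+\hat S^{(2)}=-\hat S^{(1)\dag}\hat S^{(1)}$. The amplitude for $\hat S^{(2)\dag}|0\rangle$ is therefore $-\sigma$, up to a vector of norm $O(\nu^\infty)$.

From $\hat R^{(2)}=-i\int_0^\infty du\,[\hat V(t+u)\hat F(t)+\hat F(t)\hat V(t-u)]$, the amplitude for $\hat R^{(2)}|0\rangle$ is
\begin{equation}
\mu=id^2e^{i\Omega t}\int_0^\infty du\left[e^{-i(\w_0-\w)u}L(t+u)\,\partial L(t)^\tp
+e^{-i(\w_0+\w')u}\,\partial L(t)\,L(t-u)^\tp\right].
\end{equation}
For $\Omega\le\w_0/2$, the same integrations by parts give
\begin{equation}\label{mu}
\mu=\frac{\alpha_0}{2}e^{i\Omega t}\,\partial\Pi(t)+O(\nu+\Omega).
\end{equation}
The amplitude for $\hat R^{(2)\dag}|0\rangle$ is obtained by reversing the operator order and the overall sign, and it also obeys Eq.~\eqref{mu}. For $\Omega>\w_0/2$ both amplitudes are $O(1/\nu)$. That region is negligible, because $\sigma=O(\nu^\infty)$ there.

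The overlap of two such states is $2\int d\w\,d\w'\,h(\w)^2h(\w')^2\Tr(\sigma^\dag\mu)$, with the amplitudes symmetrized under exchange of the plasmons. The leading terms in Eqs.~\eqref{sigma} and~\eqref{mu} are already symmetric. Their contributions to the two terms of Eq.~\eqref{inout} are complex conjugates and add up. At fixed $\Omega$, the weight $h(\w)^2h(\w')^2$ integrates to $\eta^2\Omega^3/6\pi^2+O(\Omega^5)$, so all error terms contribute $O(\nu^4)$. We are left with
\begin{equation}
F^{(4)}_{\rm fr}=\frac{\alpha_0^2\eta^2}{12\pi^2}\RE\int_0^\infty d\Omega\,(-i\Omega^3)\,e^{i\Omega t}
\Tr\left[\hat\Pi(-\Omega)\,\partial\Pi(t)\right]+O(\nu^4).
\end{equation}
Since $\Pi$ is real, the frequency integral reconstructs its third derivative. Restoring $\hbar$,
\begin{equation}\label{pert}
\F^{(4)}_{\rm fr}(t)=\frac{\hbar\alpha_0^2\eta^2}{12\pi}\Tr\left[\nabla\Pi\,\frac{d^3\Pi}{dt^3}\right]+O(\nu^4).
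\end{equation}
This is Eq.~\eqref{main} at $T=0$ with $\tilde\alpha$ replaced by $\alpha_0$. In particular, the angular law~\eqref{angular} holds for the four-level atom at this order. The linear Markovian force of Ref.~\cite{Klatt2017} is of order $d^4$ and odd under reversal. By Eq.~\eqref{pert}, the Hamiltonian dynamics contains no such term in any direction.

\section{Conclusions}

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & Markov \cite{Klatt2017} & Perturbation \cite{Klatt2017} & This work\\
\hline\hline
$\parallel$ motion, odd force & $\propto v$ & $\propto v^3$ & $-F_*$, as in Ref.~\cite{Rolling}\\
\hline
$\perp$ motion, odd force & $\propto v$ & not obtained & $+21F_*$\\
\hline
angle $\theta$, odd force & $\propto v$ & not obtained & $F_*(21\cos^4\theta-\sin^4\theta)$\\
\hline
$\perp$ motion, $v^2$ force & called friction & called friction & conservative\\
\hline
\end{tabular}
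\caption{Force along the velocity in uniform motion at zero temperature and weak coupling, with $F_*\propto v^3/z^{10}$. Positive values push the atom forward. Equation~\eqref{Fxz} extends the odd force to any stable coupling, and Eq.~\eqref{main} extends it to accelerated motion and low temperatures.}
\label{tab}
\end{table}

Table~\ref{tab} compares our results with the earlier ones. For a harmonic atom at zero temperature, the complete force on a slow trajectory is
\begin{equation}
\F=-\nabla U-\frac{d}{dt}(M\dot\R)+\tfrac12\nabla(\dot\R\cdot M\dot\R)
+\frac{\hbar}{12\pi}\Tr\left[\nabla\tau\,\frac{d^3\tau}{dt^3}\right]+O(\nu^4).
\end{equation}
The linear force proposed for non-parallel motion in Refs.~\cite{Klatt2017,Klatt2021} is absent. For the harmonic atom this holds at times long compared with the relaxation time, where the Markov approximation was expected to apply. For the four-level atom it holds through order $d^4$. The discrepancy between the two earlier methods can therefore not be attributed to their describing different time regimes.

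The results are limited to the near field of a local medium and to prescribed motion. The error bounds of Section~III depend on the memory time $t_m$, which at weak coupling is comparable to the lifetime of the excited state. They are informative when the transit time $z/v$ is much longer than that. Section~IV takes the limits in the opposite order and finds the same law. We have not proved a bound that is uniform between these regimes, nor have we summed the perturbation series of the four-level atom.

For experiments, normal motion enhances the cubic force by a factor of $21$ at weak coupling, but not by a power of the velocity. The much larger quadratic force measures an induced mass and carries no information about irreversible loss. Quantum friction can be separated from it by comparing an approaching and a receding atom at the same height and speed. At sufficiently low temperature, the force isolated in this way points along the velocity.

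\end{document}
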